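\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chaos Border under Slow Modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It is proved that a frequency modulation of depth $\mu$ and small
frequency $\nu=2\pi/N$ lowers the chaos border of the Chirikov standard
map to the exact order $\nu^{3/(2Q)}$, where $Q=\lceil\pi/\mu\rceil$ and
$\pi/\mu$ is not an integer. Thus the overlap criterion holds here up to
constant factors when it is applied to the resonances of order $Q$,
while for $\mu<\pi$ the primary resonances miss the border by a power
of $\nu$.
\end{abstract}

\maketitle

The note {\it Chaos at Fifty Four in 2013} by Shepelyansky \cite{shep}
dates the physics of chaos from the resonance-overlap criterion of
Chirikov \cite{chirikov1959,chirikov1979}, and rests the validity of the
criterion on experiments and simulations. Proofs are still scarce.
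For the standard map the numerical border is $K\approx0.9716$
\cite{greene}, and invariant circles have been excluded for $K>4/3$
\cite{mather84} and, with a computer, for $K\ge63/64$ \cite{mp}. The
recent proofs of positive metric entropy \cite{openai,slij} concern very
large $K$. Fejoz and Guardia \cite{fg} justify the criterion in two
models where a separate small parameter controls the non-integrability.
Here the border is located rigorously, from both sides, in a system
where the criterion predicts a nontrivial scaling law.

The system is the standard map with a slowly modulated phase,
\begin{equation}\label{map}
y_{n+1}=y_n+K\sin(x_n+\lambda\sin\nu n),\qquad
x_{n+1}=x_n+y_{n+1}\pmod{2\pi},\qquad \lambda=\mu/\nu .
\end{equation}
Periodic crossing of a resonance was studied by Chirikov in 1969
\cite{chirikov1969}, and it underlies the theory of modulational
diffusion \cite{clsv,ll}. The modulation splits a resonance of amplitude
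$\varepsilon$ into a multiplet of half-width $\mu$, whose lines have
spacing $\sim\nu$ and amplitude $\sim\varepsilon\nu^{1/2}$. The criterion
predicts that they overlap for $\varepsilon\gtrsim\nu^{3/2}$. This
heuristic law for one multiplet belongs to those works. The jump of
action at a crossing is treated in \cite{nv,dolgopyat}, and the border of
a standard map with alternating kick strength is computed in
\cite{calleja}. I know of no earlier proof of the following result.

\medskip\noindent
{\bf Theorem.} {\it Fix $\mu>0$ and an integer $Q\ge1$.

(a) If $Q\mu>\pi$, there are $C,\nu_0>0$ such that for all
$0<\nu<\nu_0$ and all $K\ge C\nu^{3/(2Q)}$ the map (\ref{map}) has an
orbit with $\lim_{n\to\infty}y_n/n>0$.

(b) If $(Q-1)\mu<\pi$, there are $c,\nu_0>0$ such that for
$\nu=2\pi/N<\nu_0$ with integer $N$, and all $0\le K\le c\nu^{3/(2Q)}$,
every orbit obeys $|y_n-y_0|\le7$ for all $n$.}
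\medskip

When $\pi/\mu$ is not an integer, both parts apply with the same $Q$.
For modulations of integer period, the border of unbounded motion is then
\begin{equation}\label{law}
K_c\asymp\nu^{3/(2Q)},\qquad Q=\lceil\pi/\mu\rceil .
\end{equation}
The exponent is a staircase in $\mu$, with values
$3/2,\,3/4,\,1/2,\,3/8,\dots$ To see its meaning, call $2\pi p/q$, in
lowest terms, a resonance of order $q$. Its amplitude is $\sim K^q$, and
$Q$ is the first order at which the multiplets cover the whole $y$ axis.
Hence (\ref{law}) is the overlap condition $K^Q\sim\nu^{3/2}$. For
$\mu<\pi$ the primary multiplets are separated by gaps. At any fixed
point of a gap the primary amplitudes $K|J_m(\lambda)|$ are exponentially
small in $1/\nu$, so the usual form of the criterion predicts
confinement for all small $K$. Part (a) disproves this for every
$0<\mu<\pi$.

The proof starts from a normal form, which gives (b) by the twist
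theorem. Part (a) is then reduced to the absence of invariant graphs, and
these are excluded by following one orbit through one resonance.
Constants may depend on $\mu$ and $Q$.

Put $\varphi_n=\varphi_0+\nu n$ and $\theta_n=x_n+\lambda\sin\varphi_n$,
allowing any initial phase $\varphi_0$. The map becomes
\begin{equation}\label{map2}
y_{n+1}=y_n+K\sin\theta_n,\qquad
\theta_{n+1}=\theta_n+y_{n+1}+d(\varphi_n),
\end{equation}
where $d(\varphi)=\lambda[\sin(\varphi+\nu)-\sin\varphi]
=\mu\cos\varphi+O(\nu)$. It commutes with $y\mapsto y+2\pi$. Take a smooth
$b\ge0$ with support in $(0,1)$ and integral one, and let
$\tau=t-\lfloor t\rfloor$, $\varphi=\varphi_0+\nu t$. The flow of
\begin{equation}\label{susp}
H=\frac{y^2}2+\mu y\cos\varphi+Kb(\tau)
\cos\Big(\theta-\tau y-\mu\int_0^\tau\cos(\varphi-\nu s)\,ds\Big)
\end{equation}
gives (\ref{map2}) at integer times, because the argument of the last
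cosine stays equal to $\theta_n$ for $n\le t<n+1$. In terms of
$v=y+\mu\cos\varphi$ this argument is $\theta-\tau v+O(\nu)$, and it is
smooth in $\nu$ at $\nu=0$.

\medskip\noindent
{\bf Lemma 1.} {\it Fix a compact interval $\Lambda$ and an integer
$M\ge1$. Let $\mathcal R$ be the finite set of $(k,l)\in\mathbb Z^2$ with
$1\le|k|\le M$ and $kv+2\pi l=0$ for some $v\in\Lambda$. For small $K,\nu$
there is a real canonical change $(\theta,y)\to(\Theta,Y)$, periodic in
$t$ and $\varphi$ and $O(K)$-close to the identity, after which
\begin{equation}\label{nf}
H=\frac{Y^2}2+\mu Y\cos\varphi+K^2h
+\sum_{(k,l)\in\mathcal R}K^{|k|}z_{kl}\,e^{i(k\Theta+2\pi lt)}
+O(K^{M+1}+K\nu^M).
\end{equation}
The change is analytic, and the bounds hold with $(\Theta,Y)$-derivatives,
for $|{\rm Im}\,\Theta|\le30$ and $V=Y+\mu\cos\varphi$ in a fixed complex
neighborhood of $\Lambda$. The functions $h,z_{kl}$ of $(V,\varphi,K,\nu)$
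are analytic in $V$, polynomial in $K$ and smooth in $\varphi,\nu$. At
$\nu=0$ they do not depend on $\varphi$.

If $\omega=2\pi p/q$ is the only resonance of order $\le M$ in $\Lambda$,
then $z_{q,-p}\neq0$ at $V=\omega$, $K=\nu=0$.}

\medskip\noindent
{\it Proof.} Let $\mathcal P_j$ be the trigonometric polynomials of degree
$\le j$ in $\theta$, with coefficients analytic in $v$ and smooth in
$t,\varphi,\nu$. Poisson brackets send $\mathcal P_i\times\mathcal P_j$ to
$\mathcal P_{i+j}$. The derivative along the flow at $K=0$ is
$D=D_0+\nu D_1$, with
\[
D_0=\partial_t+v\,\partial_\theta,\qquad
D_1=\partial_\varphi-\mu\sin\varphi\,\partial_v .
\]
Let $\Pi$ project onto the harmonics $\mathcal R\cup\{(0,0)\}$ in
$(\theta,t)$. It commutes with $D_0$ and $D_1$. For the other harmonics
with $|k|\le M$, the divisors $kv+2\pi l$ are bounded away from zero near
$\Lambda$. So for $f\in\mathcal P_j$, $j\le M$, the function
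\[
\chi=\sum_{m=0}^{M-1}(-\nu D_0^{-1}D_1)^mD_0^{-1}(1-\Pi)f\in\mathcal P_j
\]
solves $D\chi=f-\Pi f+O(\nu^M)$. The Lie transform generated by $K^j\chi$
replaces a term $K^jf$ of $H$ by $K^j\Pi f+O(K^j\nu^M)$. It leaves lower
orders unchanged and adds an element of $\mathcal P_i$ at each order
$K^i$, $i>j$. Doing this for $j=1,\dots,M$ gives (\ref{nf}). The factor
$K^{|k|}$ appears because the harmonic $k$ is absent from $\mathcal P_j$
for $j<|k|$, and the first order has no mean. At $\nu=0$ the phase
$\varphi$ does not enter the construction.

For the last claim put $\nu=0$, so that the time-one map is the standard
map in $(\theta,v)$, and suppose that $z_{q,-p}$ vanishes at $V=\omega$,
$K=0$. Let $V_K=\omega+O(K^2)$ solve $V+K^2h_V=\omega$. By (\ref{nf}), the
orbit starting from $(\Theta,V_K)$ has, for $n=\pm1$,
\[
V_n=V_K+O(K^{q+1}),\qquad
\Theta_n=\Theta+n\omega+nK^qr(\Theta)+O(K^{q+1}),
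\]
with a bounded function $r$. On $V=V_K$ the old angle is
$\theta=\Theta+u(\Theta)$, where $u=\sum_{j\ge1}K^ju_j$ and $u_j$ has
degree $\le j$. The equation $\theta_1-2\theta_0+\theta_{-1}=K\sin\theta_0$
now reads
\[
u(\Theta+\omega)-2u(\Theta)+u(\Theta-\omega)
=K\sin(\Theta+u(\Theta))+O(K^{q+1}).
\]
Let $(-1)^jP_j$ be the coefficient of $e^{ij\Theta}$ in $iu_j$. Comparing
the terms $K^je^{ij\Theta}$ gives the semistandard recursion of Greene and
Percival \cite{gp},
\[
4\sin^2(j\omega/2)\,P_j
=\tfrac12\,[\zeta^{j-1}]\exp\Big(\sum_{m\ge1}P_m\zeta^m\Big),
\qquad 1\le j\le q,
\]
where $[\zeta^{j-1}]$ extracts a coefficient. By induction $P_j>0$ for
$j<q$. At $j=q$ the right side is positive and the left side is zero, a
contradiction. $\Box$

\medskip\noindent
{\it Proof of (b).} For $Q\ge2$ the interval $(0,2\pi/(Q-1))$ is longer
than $2\mu$ and contains no resonance of order below $Q$. Thus, for any
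$Q\ge1$, we can choose $I$ and a compact interval $\Lambda$ free of such
resonances and containing $[I-\mu,I+\mu]$ in its interior. Choose $I$ so
that $(I\pm\mu)/2\pi$ are irrational. Apply Lemma 1 with $M=5Q$, and put
$\kappa=K^Q\nu^{-3/2}\le c^Q\le1$. All terms of the sum in (\ref{nf}) have
$|k|\ge Q$, and the remainder is $O(\nu^3)$.

Let $H_0(Y,\varphi)$ denote the first three terms of (\ref{nf}), and set
\[
\Theta^0(t)=\int_0^t\partial_YH_0(I,\nu s)\,ds,\qquad
\zeta=\Theta-\Theta^0 .
\]
Take complex initial data with $|{\rm Im}\,\Theta(0)|\le1$ and
$Y(0)=I+\nu\eta$, $|\eta|\le1$. As long as $t\le N$, $|Y-I|\le2\nu$ and
$|{\rm Im}\,\Theta|\le30$, we have
\begin{equation}\label{zeta}
\dot\zeta=(Y-I)(1+O(K^2))+O(\nu^{3/2}),\qquad \dot Y=O(\nu^{3/2}).
\end{equation}
In particular $|\dot\zeta|\le3\nu$ and $|{\rm Im}\,\Theta|\le1+6\pi$. Also
\[
Y(t)-Y(0)=-i\sum_{\mathcal R}kK^{|k|}\int_0^t z_{kl}e^{ik\zeta}\,
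e^{i(k\Theta^0+2\pi ls)}\,ds+O(\nu^2).
\]
Each amplitude $z_{kl}e^{ik\zeta}$ is bounded and has derivative $O(\nu)$,
so its total variation is $O(1)$. Each phase is real and has derivative
$f(\nu s)$, where
\[
f(\varphi)=k(I+\mu\cos\varphi)+2\pi l+O(K^2)\quad\mbox{in }C^1 .
\]
The leading term has only simple zeros, by the choice of $I$. So
$[0,2\pi]$ splits into a fixed number of intervals, on each of which $|f|$
or $|f'|$ is bounded below. On the first kind, integration by parts bounds
the integral by $O(1)$. On the second kind, van der Corput's second
derivative test \cite{stein} bounds it by $O(\nu^{-1/2})$. Therefore
\[
Y(t)-Y(0)=\nu\,O(\kappa+\nu).
\]
For small $c,\nu_0$ the assumed bounds persist up to $t=N$. By
(\ref{zeta}), the map over one period is
\[
\bar\Theta=\Theta+\alpha+2\pi\eta+O(\kappa+K^2+\nu^{1/2}),\qquad
\bar\eta=\eta+O(\kappa+\nu),
\]
with $\alpha=\Theta^0(N)$ real.

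The changes of variables at $t=0$ and $t=N$ coincide. So this map is
conjugate to $N$ steps of (\ref{map2}), which are exact and area
preserving, and every essential closed curve meets its image. Moser's
twist theorem \cite{sm} says that an analytic map with this property has
an invariant graph in $|\eta|<1$ if it is close enough to
$(\Theta+\alpha+2\pi\eta,\eta)$ on a fixed complex domain. The required
closeness is uniform in $\alpha$ mod $2\pi$, so it holds for small
$c,\nu_0$. The invariant circle and all its iterates lie in
$|y-I|\le O(K+\nu)<0.1$. Every orbit stays between two consecutive
$2\pi$-translates of these circles, so $|y_n-y_0|\le2\pi+0.2<7$. $\Box$

\medskip
For part (a), call a {\it barrier} a sequence of continuous graphs
$y=\Gamma_n(\theta)$, $n\in\mathbb Z$, each mapped onto the next by
(\ref{map2}) for some $\varphi_0$. The mean $I$ of $\Gamma_n$ does not
depend on $n$, by exactness. We call it the action of the barrier.

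A barrier induces increasing homeomorphisms $G_n:\theta_n\mapsto\theta_{n+1}$,
and $G_n(\theta)+G_{n-1}^{-1}(\theta)=2\theta+K\sin\theta+{\rm const}$.
Hence $K\le2$, as in \cite{mather84}. The difference $\xi_n>0$ of two
lifted orbits on a barrier obeys $\xi_{n+1}+\xi_{n-1}\le(2+K)\xi_n$. So
$R=\sup_n\xi_{n\pm1}/\xi_n$ is finite and $R+1/R\le2+K$. The difference of
the momenta is $\xi_n-\xi_{n-1}$, which gives
\begin{equation}\label{lip}
{\rm Lip}\,\Gamma_n\le R-1\le K+\sqrt K .
\end{equation}

The next lemma is a version of Mather's variational mechanism
\cite{mather93,bernard}. It uses the generating function
$\mathcal L_\varphi(\theta,\theta')
=\frac12(\theta'-\theta-d(\varphi))^2-K\cos\theta$ of (\ref{map2}).

\medskip\noindent
{\bf Lemma 2.} {\it If there is no barrier for given $K,\mu,\nu$, then
(\ref{map}) has an orbit with $\lim y_n/n>0$.}

\medskip\noindent
{\it Proof.} Say that a continuous function $S$ has action $I$ if
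$S(\theta)-I\theta$ is $2\pi$-periodic. Let $\mathcal S$ consist of such
functions with $S-\theta^2/2$ concave. They satisfy $|S'-I|\le\pi$ at points
of differentiability. Thus $\mathcal S$ is compact modulo constants and
modulo the addition of $2\pi\theta$, which only shifts the minimizers
below by multiples of $2\pi$. The operator
\[
T_\varphi S(\theta')=\min_\theta\,[S(\theta)+\mathcal L_\varphi(\theta,\theta')]
\]
preserves the action and takes values in $\mathcal S$. Given $S_0$, put
$S_{n+1}=T_{\varphi_n}S_n$. A chain $\theta_0,\dots,\theta_{2L}$ that
minimizes $S_0(\theta_0)+\sum_n\mathcal L_{\varphi_n}(\theta_n,\theta_{n+1})$
with $\theta_{2L}$ fixed is an orbit. By semiconcavity, $S_n$ is
differentiable at $\theta_n$ for $n<2L$, with $S_n'(\theta_n)=y_n$.

There is $L$ such that, for every $S_0\in\mathcal S$ and $\varphi_0$, some
point is not the midpoint $\theta_L$ of any minimizing chain. Otherwise
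center the time at the midpoint and let $L\to\infty$. Compactness gives
functions $S_n$, $n\in\mathbb Z$, with a two-sided infinite minimizing
chain through every point at time zero. Then $S_0$ is semiconcave and
everywhere differentiable, hence $C^1$. The $n$th image of the graph of
$S_0'$ is an essential closed curve contained in the graph of $S_n'$. It is
therefore a continuous graph over the whole circle, and we have a barrier.

The set of midpoints is closed, so it misses a closed arc $U$. Choose a
smooth function $\sigma$ of action one, with $\sigma'$ supported in the
interior of $U$, and add $\delta\sigma(\theta_L)$ to the functional. For
small $\delta>0$ the minimizers still have $\theta_L\notin U$, and this
remains true for nearby $(S_0,\varphi_0)$. Indeed, after normalizing
$\theta_{2L}\in[0,2\pi]$ the minimizers are bounded, and their limits as
$\delta\to0$ minimize the original functional. By compactness, one
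$\delta>0$ and finitely many $\sigma$ serve for all $(S_0,\varphi_0)$. The
new minimizers are true orbits, since $\sigma'(\theta_L)=0$. The new
minimum, as a function of $\theta_{2L}$, lies in $\mathcal S$ and has action
$I+\delta$.

Start from $S_0=0$, $\varphi_0=0$ and repeat this step $m$ times. Tracing
minimizers backward gives an orbit segment with $|y_{2Lk}-k\delta|\le\pi$
for $0\le k<m$. A limit as $m\to\infty$ is an orbit with
$y_n/n\to\delta/2L$. $\Box$

\medskip
Two facts about systems without modulation are also needed.

\medskip\noindent
{\bf Lemma 3.} {\it For the standard map ($\mu=0$) with $K>0$, the actions
of barriers do not fill any interval.}

\medskip\noindent
{\it Proof.} First, there are finitely many periodic orbits of each type
$\rho=2\pi p/q$. They have the form $\theta_n=n\rho+\xi_n$, where $\xi$ is
$q$-periodic and
\[
\xi_{n+1}-2\xi_n+\xi_{n-1}=K\sin(n\rho+\xi_n).
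\]
On the analytic set of solutions in $\mathbb C^q$ we have
$|\sinh{\rm Im}\,\xi_n|\le4|\xi|/K$. Hence the pluriharmonic function
${\rm Re}\sum\xi_n^2=|\xi|^2-2|{\rm Im}\,\xi|^2$ tends to $+\infty$ as
$|\xi|\to\infty$ on this set. It attains a minimum on each irreducible
component, so it is constant there. The component is then compact, and
thus a point. Real solutions are bounded modulo a common shift by $2\pi$,
which proves finiteness.

We use the following facts of Aubry--Mather theory \cite{bangert,mather90}.
The minimal mean action $\beta(\rho)$ is strictly convex. It is
differentiable when $\rho/2\pi$ is irrational. At a rational value it has a
corner unless there is an invariant circle of periodic points. Minimal
orbits of rational rotation number are periodic, or else heteroclinic
between neighboring minimal periodic orbits, advancing or receding. Those
of each of the two kinds, together with the periodic ones, are totally
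ordered. In our case $\beta$ has a corner at every rational value.

Consider a barrier of action $I$, and let $S_n'=\Gamma_n$. The function
$\theta\mapsto S_n(\theta)+\mathcal L(\theta,\theta')$ has derivative
$G_n(\theta)-\theta'$. So $S_{n+1}=TS_n$ after adjusting constants, and the
minimum is attained along the orbits of the barrier. These orbits are thus
minimal. Up to a bounded error they also minimize
$\sum[\mathcal L(\theta_n,\theta_{n+1})-I(\theta_{n+1}-\theta_n)]$ with free
ends. Their rotation number $\rho(I)$ therefore satisfies
$I\in\partial\beta(\rho(I))$.

Suppose that the actions fill an interval. The function $\rho(I)$ is
continuous and monotone. By the facts above it takes some value $2\pi p/q$
on a subinterval. The minimal periodic orbits of this type cut the circle
into finitely many gaps. Advancing and receding orbits in the same gap
cross, so a barrier uses only one kind in each gap. By the ordering, the
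choice of kinds determines $\Gamma_0$. Only finitely many actions are
possible, a contradiction. $\Box$

\medskip\noindent
{\bf Lemma 4.} {\it For every $g\ge0$ there is $\psi_0$ such that, along
the solution of
\begin{equation}\label{pend}
\psi''=g+\sin\psi,\qquad\psi(0)=\psi_0,\quad\psi'(0)=0,
\end{equation}
the form $\int(\xi'^2+\xi^2\cos\psi)\,ds$ is negative for some compactly
supported Lipschitz $\xi$.}

\medskip\noindent
{\it Proof.} Suppose that the form is nonnegative for all $\psi_0$. The
function $\eta=\partial\psi/\partial\psi_0$ is even and solves
$\eta''=\eta\cos\psi$, with $\eta(0)=1$. If $\eta(s_1)=0$, its restriction
to $[-s_1,s_1]$, extended by zero, makes the form vanish. It is then a
minimizer with a corner, which is impossible. So $\eta>0$ everywhere, and
the solutions (\ref{pend}) never cross.

For $g<1$ this fails at the elliptic equilibrium, where $\eta$ oscillates.
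For $g=1$ the solution with $\psi_0=0$ overtakes the equilibrium $3\pi/2$.
For $g>1$ we use Hopf's argument \cite{hopf}. Every orbit on the cylinder
$(\psi,P=\psi')$ crosses $P=0$ exactly once, transversally. Hence
$w=\eta'/\eta$ is a smooth function on the cylinder, and
\[
Pw_\psi+(g+\sin\psi)w_P+w^2=\cos\psi .
\]
Let $E(R)=\iint_{|P|\le R}w^2$. Integrating the equation gives
\[
E(R)=-\int(g+\sin\psi)\,[w(\psi,R)-w(\psi,-R)]\,d\psi\le C\sqrt{E'(R)} .
\]
So $E$ blows up at a finite $R$ unless it vanishes identically. But $w=0$
does not solve the equation. $\Box$

\medskip\noindent
{\it Proof of (a).} Suppose that (a) is false. By Lemma 2 there is a
sequence of parameters with
\[
\nu\to0,\qquad K^Q\nu^{-3/2}\to\infty,
\]
each having a barrier. Passing to a subsequence, we may assume that $K\le2$
converges and that the actions, reduced mod $2\pi$, tend to some $I$.

Assume first that $K$ has a positive limit. For any $\varphi$, move the
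origin of time so that $\varphi_0\to\varphi$ mod $2\pi$. By (\ref{lip}), the
graphs $\Gamma_n+\mu\cos\varphi$ subconverge to a barrier of the standard
map with action $I+\mu\cos\varphi$. These actions fill an interval, against
Lemma 3. Hence $K\to0$.

Since $2\mu>2\pi/Q$, the open interval $(I-\mu,I+\mu)$ contains a multiple
of $2\pi/Q$. This is a resonance $\omega=2\pi p/q$ of order $q\le Q$. Choose
$\varphi_*$ with
\[
I+\mu\cos\varphi_*=\omega,\qquad\gamma=-\mu\sin\varphi_*>0 .
\]
Put $\varepsilon=K^q$, so that $\varepsilon\nu^{-3/2}\to\infty$. Apply
Lemma 1 with $M=5Q$ and a small interval $\Lambda$ around $\omega$. The
remainder in (\ref{nf}) is $O(\varepsilon^3)$, and the sum is
$\varepsilon Z$, where $Z$ is a trigonometric polynomial of zero mean in
$\psi=q\Theta-2\pi pt+a$. For a suitable constant $a$, the last claim of
Lemma 1 gives $Z\to A\cos\psi$ with $A>0$, as $K,\nu\to0$ and $V\to\omega$.

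Fix a short interval $\Phi$ around $\varphi_*$ on which $I+\mu\cos\varphi$ is
increasing and stays in the interior of $\Lambda$. Follow the barrier under
the flow (\ref{susp}) during one passage of $\varphi$ through $\Phi$. Between
integer times the flow is a kick of size at most $K$ followed by a shear,
and the change of Lemma 1 is $C^1$-close to the identity. By (\ref{lip}),
the barrier is thus a continuous family of graphs $Y=I+o(1)$ over $\Theta$,
with Lipschitz constant $o(1)$.

Along any orbit of this family, a limit of normalized differences of
neighboring orbits solves the variational equation and satisfies
$|\delta Y|\le\delta\Theta$, $\delta\Theta>0$. The slope
$w=\delta Y/\delta\Theta$ is therefore a finite solution of
\[
\dot w+H_{YY}w^2+2H_{\Theta Y}w+H_{\Theta\Theta}=0 .
\]
Multiply by $\xi^2$, where $\xi$ is Lipschitz and supported within the
passage. Integrating by parts and completing the square gives
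\begin{equation}\label{second}
\int H_{\Theta\Theta}\,\xi^2\,dt\le
\int\frac{(\dot\xi-H_{\Theta Y}\xi)^2}{H_{YY}}\,dt .
\end{equation}
Here $H_{YY}=1+o(1)$, $H_{\Theta Y}=O(\varepsilon)$ and
$H_{\Theta\Theta}=q^2\varepsilon Z_{\psi\psi}+O(\varepsilon^3)$.

We now choose an orbit that violates (\ref{second}). Define the detuning
$W=V-\omega+K^2h_V$. On the barrier $W=I+\mu\cos\varphi-\omega+o(1)$, which
is negative at the start of the passage and positive at its end. Fix any
$\psi_0$, and at each time consider the point of the graph with
$q\Theta-2\pi pt+a=\psi_0$. By continuity, $W$ vanishes at this point at some
time, and at that time $\varphi=\varphi_*+o(1)$. Take the orbit through this
point and measure $t$ from that moment. Then $\psi(0)=\psi_0$ and $W(0)=0$.
As long as $\nu t=o(1)$, Hamilton's equations give
\begin{equation}\label{motion}
\dot\psi=qW+O(\varepsilon),\qquad
\dot W=\nu(\gamma+o(1))+q\varepsilon(A\sin\psi+o(1)).
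\end{equation}
After passing to a subsequence, two cases remain.

{\it Case 1: $\nu/\varepsilon$ has a finite limit.} Put
$\Omega=q\sqrt{A\varepsilon}$, $s=\Omega t$ and
$g=\lim\gamma\nu/(qA\varepsilon)$. The number $g$ does not depend on
$\psi_0$. On bounded intervals of $s$ we have
$\nu t=O(\nu/\sqrt\varepsilon)\to0$. By (\ref{motion}), $\psi$ converges there
to the solution of (\ref{pend}), and
$H_{\Theta\Theta}/\Omega^2\to-\cos\psi$. Dividing (\ref{second}) by $\Omega$
and taking the limit gives $\int(\xi'^2+\xi^2\cos\psi)\,ds\ge0$ for all
compactly supported Lipschitz $\xi$. Since $\psi_0$ is arbitrary, this
contradicts Lemma 4.

{\it Case 2: $\varepsilon/\nu\to0$.} Fix a large constant $L$ and take
\[
\psi_0=3\pi/4,\qquad T=L\sqrt\nu/\varepsilon,\qquad\xi=\max(1-|t|/T,0).
\]
Then $\nu T\to0$ and $\sqrt\nu\,T\to\infty$. On $|t|\le T$, equation
(\ref{motion}) shows that $W$ is monotone and $W=\gamma\nu t\,(1+o(1))$. On
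bounded intervals of $s=\sqrt\nu\,t$ it follows that
$\psi\to\psi_0+q\gamma s^2/2$ and $\xi\to1$.

To bound the tails $R/\sqrt\nu\le|t|\le T$, write $Z_{\psi\psi}\xi^2$ as a
finite sum of terms $z(t)e^{im\psi}$ with $m\ne0$. Each $z$ is bounded and
has bounded total variation, because $\dot V$ and $\dot\varphi$ are $O(\nu)$.
By (\ref{motion}),
\[
e^{im\psi}=\frac1{imqW}\,\frac d{dt}e^{im\psi}+O(\varepsilon/|W|).
\]
Integration by parts bounds the tails of $\int Z_{\psi\psi}\xi^2dt$ by
\[
\frac{C}{R\sqrt\nu}+C\,\frac\varepsilon\nu\,\ln\frac{L\nu}\varepsilon
=\frac1{\sqrt\nu}\Big(\frac CR+o(1)\Big).
\]
Taking the limit along the sequence and then letting $R\to\infty$, we find
\[
\sqrt\nu\int Z_{\psi\psi}\xi^2\,dt\;\longrightarrow\;
-A\int_{-\infty}^{\infty}\cos\Big(\frac{3\pi}4+\frac{q\gamma s^2}2\Big)ds
=A\sqrt{\frac{2\pi}{q\gamma}} .
\]
The right side of (\ref{second}) is at most $(4+o(1))/T+O(\varepsilon^2T)$,
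and $\varepsilon^2T=L\nu\cdot\varepsilon/\sqrt\nu$. The remainder on the left
contributes only $O(\varepsilon^3T)$. Dividing (\ref{second}) by
$\varepsilon/\sqrt\nu$ gives in the limit
\[
q^2A\sqrt{2\pi/(q\gamma)}\le4/L ,
\]
which is false for large $L$. This proves (a). $\Box$

\medskip
The theorem does not give the values of $c$ and $C$. At the steps $\mu=\pi/m$
of the staircase it only places the border between constant multiples of
$\nu^{3/(2m)}$ and $\nu^{3/(2m+2)}$. Part (a) holds for all small real $\nu$,
while (b) uses an integer period. Above the border the proof supplies
accelerating orbits, but not the measure of the chaotic component or a
diffusion rate. Physical estimates of modulational diffusion are given in
\cite{clsv,ll}, and the origins of the criterion are described in
\cite{shep}.

\end{document}
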